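# A short proof that bargaining dynamics converge rapidly to balanced outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayati, Borgs, Chayes, Kanoria and Montanari proved that a natural bargaining dynamics on an exchange network converges rapidly to a Nash bargaining solution. Their proof combines the theorems of Ishikawa and of Baillon–Bruck with long case analyses of alternating paths, cycles, blossoms and bicycles. We give a short proof, with better constants, that relies on none of these. One monotonicity lemma handles exact and approximate fixed points together. The Baillon–Bruck estimate, with its sharp constant, is proved from scratch by a short induction and one Gaussian integral. We also show that the claimed extension to networks with tied optima is false, and we give a correct replacement.

## 1. The model and the theorem

Let $G=(V,E)$ be a finite simple graph with $n$ vertices, at least one edge, and weights $w_{ij}\ge0$. Write $\partial i$ for the set of neighbours of $i$, and $x^+=\max(x,0)$. A maximum over the empty set is $0$.

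**Outcomes.** An *outcome* is a matching $M$ together with a vector $\gamma\in\mathbb R_+^V$ such that $\gamma_i+\gamma_j=w_{ij}$ for $ij\in M$ and $\gamma_i=0$ for unmatched $i$. It is *stable* if $\gamma_i+\gamma_j\ge w_{ij}$ on every edge. Put
$$b_{ij}(\gamma)=\max_{k\in\partial i\setminus j}(w_{ik}-\gamma_k)^+ .$$
A stable outcome is a *$\delta$-Nash bargaining ($\delta$-NB) solution* if
$$\big|(\gamma_i-b_{ij}(\gamma))-(\gamma_j-b_{ji}(\gamma))\big|\le\delta\qquad\text{for all }ij\in M .$$
For $\delta=0$ it is an *NB solution*, also called a balanced outcome.

**Dynamics.** A *state* $\alpha$ assigns a number $\alpha_{ij}\ge0$ to each ordered pair of neighbours. This number is $i$'s estimate of her best alternative to trading with $j$. The offers, the earnings and the update map are
$$m_{i\to j}=(w_{ij}-\alpha_{ij})^+-\tfrac12(w_{ij}-\alpha_{ij}-\alpha_{ji})^+,$$
$$\gamma_i=\max_{k\in\partial i}m_{k\to i},\qquad (T\alpha)_{ij}=\max_{k\in\partial i\setminus j}m_{k\to i}.$$
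For a damping factor $\kappa\in(0,1)$, the dynamics is
$$\alpha^{t+1}=(1-\kappa)\alpha^t+\kappa\,T\alpha^t .$$

A state is an *$\varepsilon$-fixed point* if $\|\alpha-T\alpha\|_\infty\le\varepsilon$. It *induces* a matching $M$ if unmatched vertices receive no positive offer, and each matched vertex has a unique best offer, which is positive and comes from its partner.

**The linear program.** The matching LP maximizes $w\cdot x$ over $x\in\mathbb R_+^E$ subject to $\sum_{j\in\partial i}x_{ij}\le1$ for all $i$. Consider the hypothesis

> **(U)** The LP has a unique optimum $x^*$, and $x^*$ is the indicator vector of a matching $M^*$.

Under (U), the *gap* $g>0$ is the minimum of $w\cdot(x^*-x)$ over feasible $x\in\{0,\frac12,1\}^E$ with $x\ne x^*$.

**Main Theorem.** *Let $W>0$ bound all weights and all entries of $\alpha^0$, and put $\varepsilon_t=W/\sqrt{\pi\kappa(1-\kappa)t}$.*

**(A)** *On every network, $\alpha^t$ is an $\varepsilon_t$-fixed point for all $t\ge1$, and $\alpha^t$ converges to a fixed point.*

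**(B)** *Assume (U), and let $0\le\varepsilon<g/(n(2n+1))$. Every $\varepsilon$-fixed point induces $M^*$, and its earnings $\gamma$ make $(M^*,\gamma)$ a $4\varepsilon$-NB solution. In particular, every fixed point induces $M^*$ and gives an NB solution.*

**(C)** *On every network, the matching of a stable outcome is an optimum of the LP. Hence it has maximum weight, and it equals $M^*$ under (U). For every NB solution $(M,\gamma)$ there is exactly one fixed point with earnings $\gamma$.*

**(D)** *Assume (U). For all*
$$t>\frac{W^2n^2(2n+1)^2}{\pi\kappa(1-\kappa)\,g^2},$$
*the state $\alpha^t$ induces $M^*$ and $(M^*,\gamma^t)$ is a $4\varepsilon_t$-NB solution. These outcomes converge to an NB solution.*

Part (D) follows at once from (A), (B) and the continuity of $\alpha\mapsto\gamma$. We prove (A), (B) and (C) in Sections 4, 5 and 6.

## 2. Previous work and what is new

Kleinberg and Tardos [12] showed that NB solutions exist whenever stable outcomes do. Azar et al. [2] proved convergence of a local dynamics that fixes the matching in advance. The dynamics above was introduced in [11].

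Up to constants, the Main Theorem is due to Bayati, Borgs, Chayes, Kanoria and Montanari [1]. All references to [1] are to its arXiv version.

| Statement in [1] | Here |
|---|---|
| Theorems 2 and 3 | (A), with the same constant |
| Theorem 1(a), direct half | (B) with $\varepsilon=0$ |
| Theorem 4, direct half: $\varepsilon<g/(6n^2)$ gives a $6\varepsilon$-NB solution | (B), with both constants improved |
| Converse halves of Theorems 1(a), 1(b) and 4 | (C) |
| The $O(n^4/g^2)$ corollary of Theorems 3 and 4 | (D) |
| Theorem 1(b), direct half | False; see Section 7 |

We do not treat the application in [1] to randomly perturbed bipartite graphs, or its extensions to capacities and unequal bargaining powers.

**The known proof of (B).** Appendices C and D of [1] treat exact and approximate fixed points separately, in sixteen lemmas. Each appendix grows an alternating walk and modifies the LP optimum along it, with separate cases for a path, an even cycle, a blossom and a bicycle. I know of no simpler proof in the literature. Draief and Vojnović [9] improve the rate of [11] under a different gap condition.

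**The known proof of (A).** The authors of [1] observe that $T$ is nonexpansive, and then quote Ishikawa [10] and Baillon and Bruck [3]. The proof in [3] is computer-assisted. Cominetti, Soto and Vaisman [8] gave a proof by hand, the simplest I know, and invited a simpler one. For constant steps it uses a pursuit process, a ballot formula, a Catalan-number identity and a hypergeometric integral. Variable steps also require an extremal argument and Bessel functions. The constant $1/\sqrt\pi$ is optimal for general nonexpansive maps [7].

**What is new.**

1. Lemma 3 replaces all the case analyses. A matched edge with small surplus produces another matched edge with almost as small a surplus and a strictly larger *deficit*. So no edge can recur, and the shape of the resulting walk never matters.
2. Lemma 1 proves the bound of [3, 8] from an explicit induction hypothesis, so (A) needs no outside fixed-point theorem.
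3. Section 7 refutes and corrects the claim in [1] about tied optima.

**Borrowed ideas.** Nonexpansiveness of $T$ and the linear growth of errors along an alternating walk come from [1]. Slack in a dual solution is used to analyse max-product matching in [6, 13]. Bounding all pairwise distances between iterates goes back to [3], and differences of Bernoulli sums appear in [8]. Our closed form is suggested by the reflection principle for the random walk of [8]. The Fourier estimate adapts one in [4].

Beyond elementary analysis and probability, we use two textbook facts, both also used in [1]. The first is LP duality with complementary slackness. The second is that, for any real weights, the matching LP has an optimum in $\{0,\frac12,1\}^E$ (Balinski [5]).

## 3. A formula for the offers

For a state $\alpha$, define the surplus of an edge and a rescaled version of it:
$$s_{ij}=w_{ij}-\alpha_{ij}-\alpha_{ji},\qquad h_{ij}=\min(s_{ij},\,s_{ij}/2).$$
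Both are symmetric in $i$ and $j$. Then $m_{j\to i}=u_{j\to i}^{\,+}$, where
$$u_{j\to i}:=\alpha_{ij}+h_{ij}=w_{ij}-\alpha_{ji}-h_{ij}^+=\min\Big\{w_{ij}-\alpha_{ji},\ \tfrac12(w_{ij}+\alpha_{ij}-\alpha_{ji})\Big\}.\tag{1}$$
Indeed, if $s_{ij}\ge0$, then $m_{j\to i}$ and all three expressions equal $\alpha_{ij}+s_{ij}/2\ge0$. If $s_{ij}<0$, the three expressions equal $w_{ij}-\alpha_{ji}$, and $m_{j\to i}$ is its positive part.

Since $T\alpha\ge0$, we also have
$$\gamma_i=\max\{u_{j\to i},\,(T\alpha)_{ij}\}\qquad\text{for every }j\in\partial i.\tag{2}$$

## 4. Convergence: proof of (A)

Variable step sizes cost nothing in the next proof, so we allow them.

**Lemma 1.** *Let $C$ be a convex set of diameter at most $W$ in a normed space. Let $T:C\to C$ be nonexpansive, that is, $\|Tz-Tz'\|\le\|z-z'\|$. Let $z_0\in C$ and $z_t=(1-\kappa_t)z_{t-1}+\kappa_tTz_{t-1}$ with $\kappa_t\in(0,1)$. Then, for $t\ge1$,*
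$$\|z_t-Tz_t\|\le \frac W{\sqrt{\pi v}},\qquad\text{where } v=\sum_{r=1}^t\kappa_r(1-\kappa_r).$$

*Proof.* Rescale so that $W=1$. Let $B_q$ count the heads in the first $q$ of a sequence of independent coin tosses, where toss $r$ gives heads with probability $\kappa_r$. Let $(B'_q)$ be an independent copy of $(B_q)$. With $\operatorname{sgn}0=0$, we claim that for $0\le p\le q$,
$$\|z_p-z_q\|\le\mathbb E\operatorname{sgn}(B_q-B'_p),\qquad \|z_p-Tz_q\|\le\mathbb E\operatorname{sgn}(B_q+1-B'_p).\tag{3}$$

Use induction on $p+q$. If $p=q$, both sides of the first inequality vanish. If $p=0$, the right side of the second is $1$, so it holds. In the remaining cases, convexity of the norm and nonexpansiveness give
$$\begin{aligned}
\|z_p-z_q\|&\le(1-\kappa_q)\|z_p-z_{q-1}\|+\kappa_q\|z_p-Tz_{q-1}\| &&(p<q),\\
\|z_p-Tz_q\|&\le(1-\kappa_p)\|z_{p-1}-Tz_q\|+\kappa_p\|z_{p-1}-z_q\| &&(p>0).
\end{aligned}$$
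The right sides of (3) satisfy these two recursions with equality: condition on toss $q$ of $B$ for the first, and on toss $p$ of $B'$ for the second. This proves (3).

The variable $S=B_t-B_t'$ is symmetric, so (3) gives
$$\|z_t-Tz_t\|\le\mathbb P(S\ge0)-\mathbb P(S\le-2)=\mathbb P(S=0)+\mathbb P(S=1).$$
Moreover,
$$\varphi(\theta):=\mathbb E\,e^{2\mathrm i\theta S}=\prod_{r=1}^t\big(1-4\kappa_r(1-\kappa_r)\sin^2\theta\big)\in\big[0,\ e^{-4v\sin^2\theta}\big].$$
On $[-\frac\pi2,\frac\pi2]$ we have $1+\cos2\theta=2\cos^2\theta\le2\cos\theta$. Fourier inversion and the substitution $\xi=\sin\theta$ therefore give
$$\mathbb P(S=0)+\mathbb P(S=1)=\frac1\pi\int_{-\pi/2}^{\pi/2}(1+\cos2\theta)\,\varphi(\theta)\,d\theta\le\frac2\pi\int_{-\infty}^{\infty}e^{-4v\xi^2}d\xi=\frac1{\sqrt{\pi v}}.\qquad\blacksquare$$

**Proof of (A).** Since $0\le m_{i\to j}\le w_{ij}$, the map $T$ preserves the cube $[0,W]^{2|E|}$. Both affine functions in the last expression of (1) are $1$-Lipschitz in the sup norm, and maxima and minima preserve this property. So $T$ is nonexpansive, and Lemma 1 gives $\|\alpha^t-T\alpha^t\|_\infty\le\varepsilon_t$.

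By compactness, $(\alpha^t)$ has a limit point $\alpha^*$, and it is a fixed point because $\varepsilon_t\to0$. By nonexpansiveness, $\|\alpha^t-\alpha^*\|_\infty$ is nonincreasing, so it tends to $0$. $\blacksquare$

## 5. Finding the matching: proof of (B)

Write $M=M^*$ and $\sigma=g/n$. The hypothesis on $\varepsilon$ becomes
$$(2n+1)\varepsilon<\sigma.\tag{4}$$
By (U), no edge can be added to $M$, so every edge has a matched endpoint. We first find a stable outcome with room to spare.

**Lemma 2.** *There is $y\in\mathbb R^V$ with $y_i=0$ for unmatched $i$, with $y_i\ge\sigma$ for matched $i$, and with*
$$y_i+y_j=w_{ij}\quad(ij\in M),\qquad y_i+y_j\ge w_{ij}+\sigma\quad(ij\in E\setminus M).$$

*Proof.* Obtain $w'$ from $w$ by lowering the weight of each edge of $M$ by $2\sigma$. For every feasible half-integral $x\ne x^*$,
$$w'\cdot(x^*-x)\ge g-2\sigma|M|\ge0 .$$
So $x^*$ is still optimal for $w'$. By duality there is $y'\ge0$ such that $y'_i+y'_j\ge w'_{ij}$ on every edge, equality holds on $M$, and $y'$ vanishes at unmatched vertices. Add $\sigma$ to $y'$ at each matched vertex. $\blacksquare$

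Fix an $\varepsilon$-fixed point $\alpha$. For distinct neighbours $j,k$ of a vertex $i$,
$$\alpha_{ik}+h_{ik}=u_{k\to i}\le(T\alpha)_{ij}\le\alpha_{ij}+\varepsilon.\tag{5}$$
Adding the same inequality with $j$ and $k$ exchanged gives
$$h_{ij}+h_{ik}\le2\varepsilon.\tag{6}$$

Define the *deficit* of an edge $e=ij\in M$ as
$$D_e=\max\{y_j-u_{i\to j},\ y_i-u_{j\to i}\}.$$
It is nonnegative, because (1) gives $u_{i\to j}+u_{j\to i}=w_{ij}+h_e-h_e^+\le y_i+y_j$.

**Lemma 3.** *If $e\in M$ and $h_e^+<\sigma-2\varepsilon$, then some $f\in M$ satisfies*
$$D_f>D_e\qquad\text{and}\qquad h_f^+\le h_e^++4\varepsilon .$$

*Proof.* Name the ends of $e=ij$ so that $D_e=y_j-u_{i\to j}$. By (1), this equals $\alpha_{ij}-y_i+h_e^+$. Hence $a=(T\alpha)_{ij}$, the best outside offer to $i$, satisfies
$$a\ \ge\ \alpha_{ij}-\varepsilon\ =\ y_i+D_e-h_e^+-\varepsilon\ >\ y_i-\sigma+D_e+\varepsilon\ \ge\ 0 .$$
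So $a=u_{k\to i}$ for some neighbour $k\ne j$. Since $ik\notin M$, formula (1) and Lemma 2 give
$$0\ \le\ \alpha_{ki}\ \le\ w_{ik}-a\ \le\ y_i+y_k-\sigma-a\ <\ y_k-D_e-\varepsilon .$$
Thus $y_k>0$, so $k$ lies on an edge $f=kl\in M$, and $l\ne i$. By (5) at $k$, we have $u_{l\to k}\le\alpha_{ki}+\varepsilon<y_k-D_e$. Therefore $D_f>D_e$.

Next, $u_{j\to i}=\alpha_{ij}+h_e\le a+\varepsilon+h_e^+$, and all other offers to $i$ are at most $a$. Hence
$$\alpha_{ik}\le(T\alpha)_{ik}+\varepsilon\le a+h_e^++2\varepsilon .$$
It follows that $h_{ik}=a-\alpha_{ik}\ge-h_e^+-2\varepsilon$. Now (6) at $k$ gives $h_f\le h_e^++4\varepsilon$, and the right side is nonnegative. $\blacksquare$

**Proof of (B).** We first show that
$$h_e>3\varepsilon\qquad\text{for all }e\in M.\tag{7}$$
Suppose $e_0\in M$ violates (7). Repeated use of Lemma 3 gives edges $e_0,e_1,\dots,e_{|M|}$ of $M$ with strictly increasing deficits and with $h_{e_r}^+\le(4r+3)\varepsilon$. The lemma applies at each step $r<|M|$, because $(4r+3)\varepsilon\le(2n-1)\varepsilon<\sigma-2\varepsilon$ by (4). These are $|M|+1$ distinct edges of $M$, a contradiction.

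*The matching.* An edge $ik\notin M$ meets an edge of $M$, so $h_{ik}<-\varepsilon$ by (6) and (7). Thus $u_{k\to i}<\alpha_{ik}-\varepsilon\le(T\alpha)_{ik}$. By (2), for either orientation of the edge,
$$u_{k\to i}<\gamma_i=(T\alpha)_{ik}\qquad(ik\in E\setminus M).\tag{8}$$
So a positive best offer can arrive only along an edge of $M$. In particular, unmatched vertices earn $0$. For $ij\in M$, the offer $u_{j\to i}=\alpha_{ij}+h_{ij}$ is positive by (7), so it is the unique best offer to $i$. Hence $\alpha$ induces $M$. Also $(M,\gamma)$ is an outcome, since
$$\gamma_i=\alpha_{ij}+h_{ij},\qquad \gamma_i+\gamma_j=\alpha_{ij}+\alpha_{ji}+s_{ij}=w_{ij}\qquad(ij\in M).$$

*Balance and stability.* Let $ij\in M$ and $k\in\partial i\setminus j$. Since $h_{ik}<0$, we have $u_{k\to i}=w_{ik}-\alpha_{ki}$. By (8), $|\alpha_{ki}-\gamma_k|\le\varepsilon$. Taking positive parts and maximizing over $k$ shows that $b_{ij}(\gamma)$ is within $\varepsilon$ of $(T\alpha)_{ij}$, and hence within $2\varepsilon$ of $\alpha_{ij}=\gamma_i-h_{ij}$. That is,
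$$\big|\gamma_i-b_{ij}(\gamma)-h_{ij}\big|\le2\varepsilon.\tag{9}$$
Applying (9) at both ends of $ij$ gives balance to within $4\varepsilon$. Together with (7), it also gives $\gamma_i>b_{ij}(\gamma)$. This is stability, because every edge outside $M$ has a matched endpoint. $\blacksquare$

## 6. The converse: proof of (C)

**Lemma 4.** *On every network, the map from a state to its earnings is a bijection from the fixed points onto the vectors $\gamma$ satisfying*
$$\gamma_i=\max_{k\in\partial i}(w_{ik}-\gamma_k)^+\qquad(i\in V),\tag{10}$$
$$\gamma_i-b_{ij}(\gamma)=\gamma_j-b_{ji}(\gamma)\qquad(ij\in E).\tag{11}$$

*Proof.* At a fixed point, (1) and (2) give $\gamma_i=\alpha_{ij}+h_{ij}^+$, and hence $u_{i\to j}=w_{ij}-\gamma_i$. This yields (10) and $\alpha=T\alpha=b(\gamma)$. So $\gamma$ determines $\alpha$, and both sides of (11) equal $h_{ij}^+$.

Conversely, given (10) and (11), put $\alpha=b(\gamma)$. Fix an edge $ij$ and let $c$ be the common value in (11). By (10), $\gamma_i=\max\{\alpha_{ij},\,w_{ij}-\gamma_j\}$. So $c\ge0$, and $\gamma_i+\gamma_j\ge w_{ij}$ with equality if $c>0$. Since $s_{ij}=w_{ij}-\gamma_i-\gamma_j+2c$, it follows that $h_{ij}^+=c$. Then (1) gives $u_{i\to j}=w_{ij}-\gamma_i$. Hence $T\alpha=b(\gamma)=\alpha$, and the earnings of $\alpha$ are $\gamma$ by (10). $\blacksquare$

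**Proof of (C).** If $(M,\gamma)$ is stable and $x$ is feasible for the LP, then
$$w\cdot x\le\sum_{ij\in E}(\gamma_i+\gamma_j)x_{ij}\le\sum_{i\in V}\gamma_i=w(M),$$
where $w(M)$ is the weight of $M$. So $M$ is an optimum.

Now let $(M,\gamma)$ be an NB solution. By stability, every term in the maximum in (10) is at most $\gamma_i$. If $i$ is matched, its partner's term equals $\gamma_i$; otherwise $\gamma_i=0$. This proves (10), and shows that both sides of (11) vanish when $ij\notin M$. For $ij\in M$, condition (11) is balance. Apply Lemma 4. $\blacksquare$

This completes the proof of the Main Theorem.

## 7. Uniqueness of the optimum cannot be dropped

The direct half of Theorem 1(b) in [1] makes the following claim. If the LP has an integral optimum, unique or not, then the earnings of any fixed point form an NB solution with any maximum weight matching. This is false.

**Counterexample.** Take $K_{2,3}$ with all weights $1$. It has an NB solution: choose any matching of size two, give $1$ to each vertex on the smaller side, and give $0$ to the others. So the LP has an integral optimum.

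If all entries of $\alpha$ equal some $a\in[0,\frac12]$, every offer equals $(1-a)-\frac12(1-2a)=\frac12$. Every vertex has degree at least two, so $T\alpha\equiv\frac12$. Thus $\alpha\equiv\frac12$ is a fixed point, and the dynamics converges to it from $\alpha^0=0$. All five vertices earn $\frac12$. Every matching $M$ leaves a vertex unmatched, so $(M,\gamma)$ is never an outcome.

The error is in the last lemma of Appendix C of [1], which asserts that $\sum_i\gamma_i$ equals the LP value. That identity requires the LP optimum to saturate every vertex with positive earnings. In the example its two sides are $\frac52$ and $2$. The identity is exactly the missing hypothesis.

**Proposition 5.** *On any network, let $\gamma$ be the earnings of a fixed point and let $M$ be a matching. Then $(M,\gamma)$ is an NB solution if and only if $\sum_i\gamma_i=w(M)$.*

*Proof.* By (10), $\gamma\ge0$ and $\gamma_i+\gamma_j\ge w_{ij}$ on every edge. Hence
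$$w(M)\le\sum_{ij\in M}(\gamma_i+\gamma_j)\le\sum_i\gamma_i ,$$
with equality throughout exactly when $(M,\gamma)$ is an outcome. In that case it is stable by (10) and balanced by (11). $\blacksquare$
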